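\documentclass{amsart}
\usepackage{amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{i}}
\newcommand{\grs}{\mathfrak{g}^{\mathrm{rs}}}
\newcommand{\bk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}

\begin{document}

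\title[Hessenberg varieties of higher codimension]{Deformations of regular semisimple Hessenberg varieties of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology of the tangent bundle of a regular semisimple Hessenberg variety $X\subsetneq G/B$, in every Lie type and with no bound on the codimension. Our one hypothesis is that the Hessenberg subset contains the positive roots of height at most $m+1$, where $m$ is the largest coefficient of the highest root. In types $B$, $C$ and $D$, these are the roots of height at most $3$. The case of divisors is due to Brosnan, Escobar, Hong, Lee, Lee, Mellit and Sommers.

We show that $\coh^0(X,TX)$ is a Cartan subalgebra and that $\coh^i(X,TX)=0$ for $i\geq3$, and we give combinatorial formulas in degrees $1$ and $2$. Unlike for divisors, $\coh^2(X,TX)$ can be nonzero and the Kodaira--Spencer map need not be onto. We determine exactly when it is onto.
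\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple group of rank $r$ over an algebraically closed field $\bk$ of characteristic $0$, with Lie algebra $\fg$. Choose a Borel subgroup $B$ and a maximal torus in it, and let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots and simple roots. We take the roots of $B$ to be negative, and we write $\leq$ for the dominance order. A \emph{Hessenberg subset} is a lower ideal $M\subset\Phi^+$. It determines the $B$-module $H=\fb\oplus\bigoplus_{\alpha\in M}\fg_\alpha$ and, for $s\in\fg$, the Hessenberg variety
\[
X=\cB(M,s)=\{gB\in\cB:\Ad(g^{-1})s\in H\},\qquad \cB=G/B .
\]
Put $I=\Phi^+-M$. When $s$ lies in the set $\grs$ of regular semisimple elements, $X$ is smooth of codimension $|I|$ \cite{DPS}. Varying $s$ gives a Kodaira--Spencer map
\begin{equation}\label{e.KS}
\fg\longrightarrow\coh^1(X,TX).
\end{equation}

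Brosnan, Escobar, Hong, Lee, Lee, Mellit and Sommers \cite{BEH} treated the case $I=\{\theta\}$, where $\theta$ is the highest root. Outside types $A_1$ and $A_2$, they proved that
\begin{equation}\label{e.divisor}
\dim\coh^0(X,TX)=r,\quad \dim\coh^1(X,TX)=r-1,\quad \coh^{i}(X,TX)=0\ \ (i\geq2),
\end{equation}
and that \eqref{e.KS} is onto. They left higher codimension open. We settle it for the following class of Hessenberg subsets.

\begin{definition}
Let $m$ be the largest coefficient of $\theta$ in the basis $\Delta$. A Hessenberg subset $M\neq\Phi^+$ is \emph{thick} if it contains every positive root of height at most $m+1$.
\end{definition}

The bound $m+1$ equals $2$ in type $A$ and $3$ in types $B$, $C$, $D$. It equals $4,5,7,5,4$ in types $E_6,E_7,E_8,F_4,G_2$. So the codimension can be as large as $(n-1)(n-2)$ in types $B_n$ and $C_n$, where $\dim\cB=n^2$, and as large as $70$ in type $E_8$. Apart from type $B_2$, the divisors covered by \eqref{e.divisor} all come from thick subsets.

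\subsection{Deformations in types $A$--$G$}
We use the coordinates and the numbering of \cite{Bou}. When there are two root lengths, let $\theta^+$ be the highest short root, and let $\theta^{++}<\theta^+$ be the root $e_1-e_n$, $2e_2$, $1222$ or $\alpha_2$ in type $B_n$, $C_n$, $F_4$ or $G_2$, respectively. Write $V_\eta$ for the irreducible representation of highest weight $\eta$, and set
\[
V_M=\begin{cases}V_{\theta^+}&\text{if there are two root lengths, $\theta^+\in I$ and $\theta^{++}\in M$;}\\ 0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{t.main}
Let $M$ be thick, let $s\in\grs$ and let $X=\cB(M,s)$. Then
\[
\dim\coh^i(X,TX)=\begin{cases}
r&\text{if }i=0;\\
r-1+\dim V_M+\delta_1&\text{if }i=1;\\
\delta_2&\text{if }i=2;\\
0&\text{otherwise,}
\end{cases}
\]
where $\delta_1$ and $\delta_2$ are the integers, depending only on $M$, given in Subsection~\ref{ss.delta}. The Kodaira--Spencer map \eqref{e.KS} has rank $r-1$. Moreover, $\coh^i(X,T\cB|_X)=0$ for $i>0$, so every first order deformation of $X$ can be realized inside $\cB$.
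\end{theorem}

\subsection{The numbers $\delta_1$ and $\delta_2$}\label{ss.delta}
In types $A_{n-1}$, $B_n$, $C_n$ and $D_n$, for $1\leq a\leq n$ put
\[
h(a)=\max\{j\leq n:e_a-e_j\notin I\},\qquad d_a=\#\{\mu\in I:(\mu,e_a)>0\}.
\]
In type $D_n$, we apply the diagram automorphism if necessary, so that $e_a-e_n\in I$ implies $e_a+e_n\in I$. Then $\delta_1$ and $\delta_2$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
\toprule
A_{n-1}&\delta_1=\#\{a:h(a)<n,\ d_{a+1}=d_{h(a)}>0\},\qquad\delta_2=0\\
\midrule
B_n&\delta_1=\#\{a:e_a\in I,\ d_{a+1}=d_{h(a)}\},\qquad\delta_2=0\\
\midrule
C_n&\delta_1=\#\{a:h(a)<n,\ d_{a+1}=d_{h(a)}\geq h(a)\}\\
&\qquad\quad+\,\#\{a\leq n-2:2e_{a+2}\in M,\ d_a+d_{a+1}\geq2n\}\\
&\delta_2=\#\{a:h(a)<n,\ d_{a+1}=h(a),\ 2e_{h(a)-1}\text{ is minimal in }I\}\\
\midrule
D_n&\delta_1=\#\{a:e_a+e_n\in I,\ d_{a+1}=d_{h(a)}\}\\
&\delta_2=\#\{a<n:d_{a+1}=n,\ d_{h(a)}=n-2\}\\
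\bottomrule
\end{array}
\]

In types $F_4$ and $G_2$, we set $\delta_1=\delta_2=0$. In type $E_r$, we set $\delta_1=1$ if $r\in\{6,7\}$ and $I$ consists of the roots $\geq\nu_0:=\sum_{i\neq2}\alpha_i$, and $\delta_1=0$ otherwise. With $W$ the Weyl group and $\rho$ the half sum of the positive roots, we set in type $E_r$
\begin{equation}\label{e.deltaE}
\delta_2=\delta_1+\sum_{w\in W,\ \ell(w)\leq5}(-1)^{\ell(w)}\,
\#\bigl\{\{\mu,\mu'\}\subset I:\mu\neq\mu',\ \mu+\mu'+w\rho-\rho\in M\bigr\}.
\end{equation}

\begin{corollary}\label{c.main}
Let $X$ be as in Theorem~\ref{t.main}.
\begin{enumerate}
\item The map \eqref{e.KS} is onto if and only if $V_M=0$ and $\delta_1=0$. In particular, it is onto for every thick $M$ in type $E_8$, and for all but one in each of the types $E_6$ and $E_7$.
\item In types $A$, $B$, $F$ and $G$, the deformations of $X$ are unobstructed.
\item Let $M$ consist of the positive roots of height at most $k$, where $m<k<\hgt\theta$. Then \eqref{e.divisor} holds, except exactly when $(\Phi,k)$ is $(B_n,n-1)$, $(C_n,2n-3)$ or $(F_4,7)$.
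\end{enumerate}
\end{corollary}

\begin{example}
In type $C_n$ with $n\geq3$, the variety of codimension two already has $\dim\coh^1(X,TX)=2n^2-2$. We have $\dim\coh^2(X,TX)=1$ in type $C_5$ when the minimal elements of $I$ are $e_1-e_5$, $e_2+e_4$, $2e_3$, and in type $D_7$ when they are $e_1-e_5$, $e_2\pm e_7$, $e_4+e_6$.
\end{example}

We do not compute $\coh^*(X,TX)$ when $M$ is not thick. Some hypothesis is needed in Theorem~\ref{t.main}: without one, $TX$ can have cohomology in arbitrarily high degree (Remark~\ref{r.toric}).

\subsection{Earlier work}
In higher codimension, the earlier results known to us concern $\coh^0(X,TX)$ in type $A$. Building on \cite{JKMSZ}, Masuda, Sato and Zeng \cite{MSZ} showed that the identity component of the automorphism group of any connected $X\neq\cB$ of type $A$ is a torus of dimension $r$. A condition on roots of small height also governs when $X$ and $\cB$ have the same Picard group; see Ghosh and Saha \cite{GS}.

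Studying deformations of zero loci by the Koszul complex and Bott's theorem is classical \cite{Weh}. We also use Kostant's method of handling sums of distinct positive roots \cite{Ko61}, and the method of Lachowska and Qi \cite{LQ} for computing cohomology on $\cB$ from the BGG resolution. The main new point is that, for thick $M$, only three terms of the Koszul complex contribute, whatever the codimension (Proposition~\ref{p.three}).

\subsection{Overview of the paper}
Section~\ref{s.general} deduces Theorem~\ref{t.main} from Propositions~\ref{p.three} and~\ref{p.Q}. These are proved in Section~\ref{s.classical} for the classical types and in Section~\ref{s.exc} for the exceptional types. Section~\ref{s.height} proves Corollary~\ref{c.main}. Except in Remark~\ref{r.toric}, $M$ is always thick.

\section{Hessenberg varieties in arbitrary types}\label{s.general}

A $B$-module $E$ and the bundle $G\times^BE$ are denoted by the same letter, and $\coh^i(E)$ means $\coh^i(\cB,E)$. Thus $\Ext^i_B(E,F)=\coh^i(E^*\otimes F)^G$. By the Borel--Weil--Bott theorem, $\coh^*(\bk_\chi)=0$ if $\chi+\rho$ is singular. If instead $\chi+\rho=w(\eta+\rho)$ with $\eta$ dominant, then $\coh^*(\bk_\chi)$ is $V_\eta$ in degree $\ell(w)$.

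Let $\fa=(\fg/H)^*\cong H^\perp\subset\fg$. Its set of weights is $-I$. The variety $X$ is the zero scheme of a regular section of $\fg/H$. So its normal bundle is $N=(\fg/H)|_X$, and the Koszul complex gives a spectral sequence
\begin{equation}\label{e.koszul}
E_1^{-q,p}=\coh^p(\Lambda^q\fa\otimes E)\Longrightarrow\coh^{p-q}(X,E).
\end{equation}
We will apply it to $E=\fb$ and $E=H$.

\subsection{Regular pairs}
Write $\sigma(S)$ for the sum of a set $S$ of roots. A \emph{regular pair} is a pair $(S,\lambda)$, with $S\subset I$ and $\lambda\in\Phi\cup\{0\}$, such that
\[
\rho+\lambda-\sigma(S)=w(\eta+\rho)
\]
for some $w\in W$ and some dominant $\eta$. Let $\Phi(w)=\{\gamma\in\Phi^+:w^{-1}\gamma<0\}$, so that $\sigma(\Phi(w))=\rho-w\rho$. Put $U=S-\Phi(w)$ and $D=\Phi(w)-S$. Then $\Phi(w)\cap M\subset D$ and $\lambda-w\eta=\sigma(U)-\sigma(D)$. Equivalently,
\begin{equation}\label{e.star}
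w^{-1}\lambda=\eta+\sum_{\mu\in U}w^{-1}\mu+\sum_{\gamma\in D}(-w^{-1}\gamma),
\end{equation}
and every term of the two sums is a positive root.

We recall that, if $\Phi$ is simply laced, a positive root $\gamma$ has exactly $\hgt\gamma-1$ unordered decompositions as a sum of two positive roots.

\begin{lemma}\label{l.pairs}
Let $(S,\lambda)$ be a regular pair with $S\neq\emptyset$.
\begin{enumerate}
\item $w^{-1}\lambda-\eta$ is neither $0$ nor a simple root. Hence $\lambda\neq0$, and either $\eta=0$, or there are two root lengths and $\eta=\theta^+$.
\item If $\eta=0$ and $\Phi(w)\subset M$, then $\lambda$ is positive.
\item If $\Phi$ is simply laced, every root in $\Phi(w)$ has height at most $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $w^{-1}\lambda=\eta$, then $S=\Phi(w)$ by \eqref{e.star}. This is impossible, as $S$ is nonempty and contains no simple root. If $w^{-1}\lambda-\eta=\alpha\in\Delta$, then $\rho-\sigma(S)=ws_\alpha\rho$, and the previous case applies to $(S,0)$. The rest follows from $\eta<w^{-1}\lambda\leq\theta$.

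(2) If $\lambda$ is negative, then $-\lambda\in\Phi(w)=D$. So $w^{-1}\lambda$ is itself a term on the right of \eqref{e.star}, and $S=U=\emptyset$.

(3) Otherwise, take $\gamma\in\Phi(w)$ of least height greater than $m$. Choose a fundamental coweight $\varpi$ with $\langle w^{-1}\gamma,\varpi\rangle<0$. In each decomposition of $\gamma$, one summand satisfies the same inequality. That summand lies in $\Phi(w)$ and has height at most $m$, so it lies in $D$. If $\hgt\gamma=m+1$, then $\gamma\in D$ as well. Now \eqref{e.star} gives $\langle w^{-1}\lambda,\varpi\rangle\geq m+1$, which is absurd.
\end{proof}

\subsection{Cohomology vanishing}
The next two propositions are the heart of the paper. Define
\[
Q^i=\coh^{i+2}(\Lambda^2\fa\otimes H).
\]

\begin{proposition}\label{p.three}
Let $(S,\lambda)$ be a regular pair, where $S\neq\emptyset$ and $\lambda$ is a weight of $H$. Then $\eta=0$, $\lambda\in M$ and $|S|\leq2$.
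\end{proposition}

\begin{proposition}\label{p.Q}
We have $\dim Q^1=\delta_1$, $\dim Q^2=\delta_2$, and $Q^i=0$ for $i\neq1,2$.
\end{proposition}

In each type, we will prove Proposition~\ref{p.three} first. We assume it for the rest of this section.

\begin{lemma}\label{l.low}
\begin{enumerate}
\item $\coh^*(\Lambda^q\fa)=0$ for $q>0$.
\item $\coh^*(\fb)=0$, and $\coh^*(H)$ is $V_M$ in degree $1$.
\item $\coh^*(\fa\otimes H)$ is the trivial module $\bk$ in degree $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This follows from Lemma~\ref{l.pairs}(1).

(2) We use two facts from \cite{Dem} and \cite[\S4.7]{Ak}. First, $\fg\to\coh^*(T\cB)$ is an isomorphism, that is, $\coh^*(\fb)=0$. Second, the only positive roots $\lambda$ with $\coh^*(\bk_\lambda)\neq0$ are $\theta$, $\theta^+$ and $\theta^{++}$. They give $\fg$ in degree $0$, $V_{\theta^+}$ in degree $0$, and $V_{\theta^+}$ in degree $1$, respectively. Filtering $H/\fb$ now proves the claim, unless there are two root lengths and $\theta^+\in M$. In that case $\fg\to\coh^*(\fg/H)=\coh^*(\bk_\theta)$ is an isomorphism, so $\coh^*(H)=0$.

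(3) By Proposition~\ref{p.three} and (1), $\coh^i(\fa\otimes H)=\coh^{i-1}(\fa\otimes\fg/H)^G$. Let $\lambda\in I$. The weights of $(\fg/\fa)\otimes\bk_\lambda$ are $\lambda-\mu$, with $\mu$ a weight of $H$. None of them is $\leq0$, so none has the form $w\rho-\rho$. Therefore
\[
\coh^*(\fa\otimes\bk_\lambda)^G=(\fg\otimes\coh^*(\bk_\lambda))^G .
\]
This is $\bk$ in degree $0$ if $\lambda=\theta$, and it is $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, assuming Propositions~\ref{p.three} and~\ref{p.Q}]
For $E=\fb$, all terms of \eqref{e.koszul} vanish. Hence $\coh^*(X,T\cB|_X)$ is $\fg$ in degree $0$.

For $E=H$, the only terms which can be nonzero are
\[
E_1^{-1,1}=\bk,\qquad E_1^{0,1}=V_M,\qquad E_1^{-2,3}=Q^1,\qquad E_1^{-2,4}=Q^2 .
\]
The only possible differential is $\bk\to V_M$. It vanishes, because $s$ is a nonzero section of $H$ on $X$. So $\coh^0(X,H)=\bk s$, the groups $\coh^1(X,H)$ and $\coh^2(X,H)$ have dimensions $\dim V_M+\delta_1$ and $\delta_2$, and the higher groups vanish.

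The sequence $0\to H\to\fg\to N\to0$ on $X$ gives an exact sequence
\[
0\to\fg/\bk s\to\coh^0(X,N)\to\coh^1(X,H)\to0,
\]
and $\coh^i(X,N)=\coh^{i+1}(X,H)$ for $i>0$. Now use $0\to TX\to T\cB|_X\to N\to0$. Up to sign, the induced map $\fg\to\coh^0(X,N)$ sends $x$ to the class of $[x,s]$. Since $s\notin[\fg,s]$, its kernel $\coh^0(X,TX)$ is the centralizer of $s$. We also get $\coh^i(X,TX)=\coh^i(X,H)$ for $i\geq2$, and an exact sequence
\[
0\to\fg/([\fg,s]+\bk s)\to\coh^1(X,TX)\to\coh^1(X,H)\to0 .
\]
Its first term has dimension $r-1$. It is the image of \eqref{e.KS}, since that map is the composition $\fg\to\coh^0(X,N)\to\coh^1(X,TX)$.
\end{proof}

\subsection{Two descriptions of $Q^i$}\label{ss.Q}

\begin{lemma}\label{l.ext}
Suppose that $\Hom_G(S^2\fg,V_M)=0$. Then $Q^i=\Ext^i_B(S^2H,H)$, and $Q^i=0$ for $i\leq0$. Outside type $A$, we also have $Q^1=\Hom_B(S^2H,\fg/H)$.
\end{lemma}
\begin{proof}
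Tensor the exact sequence
\[
0\to\Lambda^2\fa\to\fa\otimes\fg^*\to S^2\fg^*\to S^2H^*\to0
\]
with $H$. By Lemma~\ref{l.low}, the cohomology of the two middle terms has no $G$-invariants. As $G$ acts trivially on $Q^i$, the first claim follows.

Tensoring with $\fg$ instead, we find that $\Ext^*_B(S^2H,\fg)$ is $\Hom_G(S^2\fg,\fg)$ in degree $0$. The dimension of this space is the multiplicity of $2$ as an exponent \cite{Ko63}. So it is zero outside type $A$, and the remaining claims follow in that case. In type $A$, it is spanned by the traceless part of $x\mapsto x^2$. This map does not preserve $H$: evaluate it on a sum of two root vectors whose roots lie in $M$ and add up to a minimal element of $I$. So again $Q^0=0$.
\end{proof}

The second description is an explicit complex. For a $B$-module $E$, the BGG resolution of the trivial module shows that $\coh^*(E)^G$ is the cohomology of a complex
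\[
C^i=\bigoplus_{\ell(w)=i}E_{w\rho-\rho};
\]
see \cite{LQ} or \cite[\S3]{HV}. The component of its differential $\partial$ from $w$ to $w'$ is zero unless $w<w'$ in the Bruhat order. If $w'=s_\alpha w$ with $\alpha\in\Delta$ and $w'\rho=w\rho-\alpha$, this component is the action of a nonzero vector of $\fg_{-\alpha}$.

From now on we take $E=\Lambda^2\fa\otimes H$, so that $Q^i=\coh^{i+2}(C^\bullet)$. By Proposition~\ref{p.three}, $C^\bullet$ has a basis of weight vectors $[\mu,\mu';\lambda]$, where $\mu\neq\mu'$ is an unordered pair in $I$, $\lambda\in M$, and
\[
\mu+\mu'-\lambda=\rho-w\rho\qquad\text{for some }w\in W .
\]
We call these basis vectors \emph{triples}, and we call $\ell(w)$ the \emph{length} of the triple. We will often use that $\mu\not\leq\lambda$ and $\mu'\not\leq\lambda$.

\section{Classical types}\label{s.classical}

Thick subsets exist only in types $A_{n-1}$, $D_n$ with $n\geq4$ and $B_n$, $C_n$ with $n\geq3$. Let $\Pi$ be the set of weights of the standard representation. Extend the height linearly, so that $\hgt e_i$ is $n-i+1$, $n-i+\frac12$, $n-i$ in types $B_n$, $C_n$, $D_n$. For $p,p'\in\Pi$, we have $p<p'$ if and only if $\hgt p<\hgt p'$. In that case $p'-p$ is a root, unless $p'=-p$ and the type is $B$ or $D$.

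\subsection{Paths}
Let $(S,\lambda)$ be a regular pair with $S\neq\emptyset$. In type $C$, the only root above $\theta^+$ is $\theta^++\alpha_1$. In type $B$, the roots above $\theta^+=e_1$ are the $e_1+e_j$. So, by Lemma~\ref{l.pairs}(1), either $\eta=0$, or the type is $B$, $\eta=e_1$ and $\lambda-w\eta=we_j$ with $j\geq2$. In both cases $\lambda-w\eta$ is a root. Write it as $p_0-p_L$ with $p_0,p_L\in\Pi$, taking $p_L=0$ in the second case. Put $y=w\rho$ and $y(p)=(y,p)$.

\begin{lemma}
There is a path $p_0\to p_1\to\dots\to p_L$ in $\Pi$ whose differences $p_{i-1}-p_i$ are the elements of $U\cup(-D)$, each taken once.
\end{lemma}
\begin{proof}
The function $y$ is positive on $U\cup(-D)$. We prove the statement, by induction, for any set of roots on which $y$ is positive and whose sum is a root $\beta=p_0-p_L$. Suppose the set has at least two elements, and choose $\gamma$ in it with $(\beta,\gamma)>0$. Then $\beta-\gamma$ is a root, and $\fg_\beta=[\fg_\gamma,\fg_{\beta-\gamma}]$ acts nontrivially on the weight space of $p_L$. So $p_L+\gamma$ or $p_0-\gamma$ lies in $\Pi$, and we make $\gamma$ the last or the first step.
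\end{proof}

In types $B$, $C$ and $D$, there is also the mirror path $-p_L\to\dots\to-p_0$, and a \emph{step} means a step of either path. Call $(p,p')$ \emph{inverted} if $p<p'$ and $y(p)>y(p')$, and call $\hgt(p'-p)$ its \emph{width}. Say that a pair $(p,p')$ \emph{crosses} a real number $\tau$ if $y(p)>\tau>y(p')$. Since $y$ decreases along both paths and $\Phi(w)\cap M\subset D$, we have:
\begin{itemize}
\item[(a)] at most two steps cross any given $\tau$;
\item[(b)] if $(p,p')$ is inverted and $p'-p\in M$, then $p\to p'$ is a step.
\end{itemize}

\begin{lemma}\label{l.width}
Every inverted pair has width at most $m$. In particular, $\Phi(w)\subset M$ and $U=S$.
\end{lemma}
\begin{proof}
Type $A$ is covered by Lemma~\ref{l.pairs}(3), so let $m=2$. Suppose $(p,p')$ is inverted of least width $d\geq3$, and let it cross $\tau\notin y(\Pi)$. Let $p<p''<p'$, with $p''\neq-p,-p'$ in types $B$ and $D$. One of the pairs $(p,p'')$ and $(p'',p')$ crosses $\tau$. It has width at most $2$ by minimality, so it is a step by (b). If $d=3$, then $(p,p')$ is a step too.

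There are at least $d-1$ choices of $p''$, except in type $B$ with $p=-e_j$, $p'=e_i$ and $i\neq j$, where there are $d-2$. So (a) leaves only one possibility: the type is $B$, and $e_i+e_n\in\Phi(w)$ with $i=n-1$ or $n-2$.

In this case $e_i$ or $e_n$ lies in $\Phi(w)\cap M$, so both paths pass through $0$. Hence no step goes from a positive to a negative value of $y$. Applying (b) to the pairs $(e_{k+1},e_k)$ and $(-e_n,e_{n-1})$, we get $y(e_n)<0<y(e_k)$ for all $k<n$. So $-e_n\to0$ is a step of one of the paths.

Choose $k<n$ with $y(e_k)$ least. Then $0<y(e_k)<y(-e_n)$, so this path misses $e_k$. If $k\leq n-3$, then $e_{k+1}\to e_k$ and $e_{k+2}\to e_k$ are both steps of the other path, which is absurd. If $k=n-2$ or $n-1$, the other path contains the step $e_{n-1}\to e_{n-2}$ or $-e_n\to e_{n-1}$, respectively. By the choice of $k$, its next step is $e_k\to0$. So $e_k\in U\subset I$, although $\hgt e_k\leq3$. This is a contradiction.
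\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.three} in classical types]
Suppose first that $\eta=e_1$ in type $B$. Neither path contains $we_1$, since $|y|\leq y(we_j)$ on both. So (b) forces $we_1=e_1$, and $\lambda=e_1+p_0$. Each $p_i$ has $y(p_i)\geq0$, so $p_i\geq-e_n$ by Lemma~\ref{l.width}. Thus every root in $S$ is $\leq e_1+e_n$. If $p_0\neq-e_n$, then $\lambda\geq e_1+e_n$, so $\lambda\in I$. If $p_0=-e_n$, then $p_0\to0$ is the whole path by (b), so $S=\emptyset$. Both are contradictions.

So $\eta=0$, and $\lambda\in M$ by Lemma~\ref{l.pairs}(2). The descending steps of the path $p_0\to\dots\to p_L$ correspond to the elements of $S$. Each lowers the height by at least $m+2$. By Lemma~\ref{l.width}, a descending step other than the first starts at a vertex $p$ with
\[
\hgt p\leq\hgt p_0+m-(m+2)+m\leq\hgt p_0 .
\]
In fact $p\leq p_0$. Otherwise we are in type $D$ with $p=-p_0=\pm e_n$, and the first descending step is $e_{n-2}\to-e_{n-2}$, whose difference is not a root. Symmetrically, a descending step other than the last ends at a vertex $\geq p_L$. No descending step has both properties, because its difference is not $\leq\lambda=p_0-p_L$. Hence $|S|\leq2$.
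\end{proof}

For a triple, the proof shows that the path has the shape
\begin{equation}\label{e.shape}
p_0\nearrow\bullet\searrow\bullet\nearrow\bullet\searrow\bullet\nearrow p_L .
\end{equation}
Here each $\searrow$ is one descending step, and each $\nearrow$ is a sequence of ascending steps with total rise at most $m$. The first and last sequences are nonempty.

\begin{proof}[Proof of Proposition~\ref{p.Q} in type $A$]
By \eqref{e.shape}, the triples are the vectors
\[
[e_a-e_{k'},\,e_k-e_{l+1};\,e_{a+1}-e_l]
\]
with $k'\in\{k,k+1\}$, $k'>h(a)$ and $l=h(a+1)=h(k)<n$. The length is $2+k'-k$. In the Euler characteristic, the two values of $k'$ cancel unless $k=h(a)$. So the Euler characteristic is $-\delta_1$. Also $Q^i=0$ for $i\geq2$, and $Q^i=0$ for $i\leq0$ by Lemma~\ref{l.ext}.
\end{proof}

\subsection{The triples in types $B$, $C$ and $D$}
Let $\cE$ consist of $0$, the simple roots and, in type $D$, the vector $2e_{n-1}=\alpha_{n-1}+\alpha_n$. These vectors have the form $\rho-w\rho$ with $\ell(w)=0$, $1$, $2$, respectively, and we denote this length by $\ell(\cdot)$ as well. No other sum $v$ of two elements of $\Pi$ has this form, as one sees from $|\rho-v|=|\rho|$.

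\begin{lemma}\label{l.table}
The triples are exactly the entries of the following table in which $\mu,\mu'$ are distinct roots in $I$ and $\lambda\in M$. Here $p,p',u,u'\in\Pi$, and $p-p'$ and $u+u'$ lie in $\cE$.
\[
\begin{array}{rllll}
\toprule
&\mu&\mu'&\lambda&\text{length}\\
\midrule
1&e_a-e_k&e_k+p\quad(p<e_k)&e_{a+1}+p'&1+\ell(p-p')\\
2&e_a-e_{k+1}&e_k+p\quad(p<e_{k+1})&e_{a+1}+p'&2+\ell(p-p')\\
3&e_a-e_{k+2}&e_k+e_{k+1}&e_{a+1}+e_{k+2}&3\\
4&e_a-e_k&2e_k&e_{a+1}+e_{k+1}&2\\
5&e_a-e_{k+2}&2e_k&e_{a+1}+e_{k+1}&3\\
6&e_a-e_{k+1}&2e_k&e_{a+1}+e_{k+2}&3\\
7&e_a-e_{k+2}&2e_k&e_{a+1}+e_{k+2}&4\\
8&e_a+u&e_a+u'&e_{a+1}+e_{a+2}&2+\ell(u+u')\\
9&e_a+u&e_a+u'&2e_{a+2}&3+\ell(u+u')\\
10&e_a+u&e_{a+1}+u'&2e_{a+2}&2+\ell(u+u')\\
\bottomrule
\end{array}
\]
Rows $4$--$7$, $9$ and $10$ occur only in type $C$.
\end{lemma}
\begin{proof}
Each such entry is a triple of the stated length. Indeed, since $\mu$ and $\mu'$ have height at least $4$, the vector $\mu+\mu'-\lambda$ splits into pieces involving disjoint sets of coordinates. Each piece lies in $\cE$, or is one of $(2,-1,-1)$, $(1,1,-2)$, $(2,0,-2)$ in three consecutive coordinates. The last three come from permutations of lengths $2$, $2$, $3$.

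Conversely, take a triple and put $v=\mu+\mu'-\lambda=\rho-y$. Suppose that $\hgt e_k>2$ and that $w$ permutes $e_1,\dots,e_{k-1}$. By Lemma~\ref{l.width}, the only weights below $e_k$ on which $y$ can exceed $y(e_k)$ are $e_{k+1}$ and $e_{k+2}$. So $(v_k,v_{k+1},\dots)$ begins with one of
\begin{equation}\label{e.patterns}
(0),\quad(1,-1),\quad(2,-1,-1),\quad(2,0,-2),\quad(1,c,-2)\ \text{ with }c\geq1 .
\end{equation}

Name the six vertices in \eqref{e.shape} $x,\hat x,-u,u',-\hat x',-x'$. Then
\[
\lambda=x+x',\qquad\mu=\hat x+u,\qquad\mu'=\hat x'+u' .
\]
Since $\hgt(u+u')\leq2$, we have $\hgt(\hat x+\hat x')\geq6$. Passing to the mirror path if necessary, we may assume that $\hat x=e_a\geq\hat x'$, with $t:=\hgt e_a\geq3$. The heights of $u$, $u'$, $x$, $x'$ and $\hat x'$ are then at least $4-t$, and those of $u$ and $u'$ are at most $t-2$. Hence $v_i=0$ for $i<a$, and $v_a$ is $2$ or $1$ according as $\hat x'=e_a$ or not. Moreover, only $\lambda$ can contribute negatively to $v_{a+1}$ and $v_{a+2}$.

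Apply \eqref{e.patterns} with $k=a$. The last three cases give rows 8, 9 and 10. In each of them, $u+u'$ is the part of $v$ in the coordinates after $a+2$, so it lies in $\cE$.

In the case $(1,-1)$, we get $x=e_{a+1}$ and $\hat x'\leq e_{a+2}$. Put $p'=x'$, and write $\mu'=e_k+p$ with $p\leq e_k$. Then $k\geq a+2$, $\hgt e_k>2$ and $\hgt p\geq4-\hgt e_k$. Also $p\not\leq p'$, since $\mu'\not\leq\lambda$. By \eqref{e.shape}, $-e_k<p'<e_k$ and $-e_k<-u\leq e_k$. So \eqref{e.patterns} applies at $k$ to
\[
v=\alpha_a+e_k+p+u-p' .
\]
The five cases are as follows.
\begin{itemize}
\item In the case $(0)$, we have $u=-e_k$ and $p\neq e_k$. This is row 1.
\item In the case $(1,-1)$, either $u=-e_{k+1}$, which is row 2, or $p'=e_{k+1}$. The latter forces $p=e_k=-u$, which is row 4.
\item In the case $(2,-1,-1)$, we have $p=e_k$ and $\{p',-u\}=\{e_{k+1},e_{k+2}\}$. These are rows 5 and 6.
\item In the case $(2,0,-2)$, we have $p=e_k$ and $p'=-u=e_{k+2}$. This is row 7.
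\item In the last case, $p'=-u=e_{k+2}$ and $p=e_{k+1}$. This is row 3.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Proposition~\ref{p.Q} in types $B$, $C$ and $D$}
All triples have length at most $4$, so $Q^i=0$ for $i\geq3$. We compute $Q^2$, then $Q^i$ for $i\leq0$, and finally the Euler characteristic. For a given $a$, write $j=h(a)$.

\subsubsection*{The group $Q^2$}
This is the cokernel of $C^3\to C^4$. For a triple of length $4$, $w$ is the longest element of a parabolic subgroup of type $4A_1$ or $A_1+A_2$. Every element that it covers in the Bruhat order has the form $s_\alpha w$, with $\alpha\in\Delta$ and $w\rho=s_\alpha w\rho-\alpha$. So such a triple occurs in $\partial z$ exactly when $z$ is obtained from it by subtracting such an $\alpha$ from $\mu$ or $\mu'$, or by adding $\alpha$ to $\lambda$.

In type $B$, we have $C^4=0$.

In type $D$, the triples of length $4$ for a given $a$ are
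\[
z_k=[e_a-e_{k+1},\,e_k+e_{n-1};\,e_{a+1}-e_{n-1}],
\]
where $k$ runs over an interval beginning at $j$. Row 1 gives relations identifying $z_{k-1}$ with a nonzero multiple of $z_k$. Row 2 gives the relation $z_k=0$ if one of $e_k\pm e_n$ lies in $I$, or if one of $e_{a+1}\pm e_n$ lies in $M$. There are no other relations. So $a$ contributes one dimension if
\[
e_j+e_{n-1},\ e_{a+1}\pm e_n\in I\qquad\text{and}\qquad e_j\pm e_n,\ e_{a+1}-e_{n-1}\in M,
\]
and nothing otherwise. This condition says that $d_{a+1}=n$ and $d_j=n-2$.

In type $C$, for fixed $a$, each of rows 8 and 9 is empty or consists of the triples
\[
x_k=[e_a+e_k,\,e_a-e_k;\,\lambda],\qquad z_k=[e_a+e_{k-1},\,e_a-e_k;\,\lambda]\qquad(j<k\leq n).
\]
Within the row, the differential is triangular:
\begin{equation}\label{e.triangular}
\partial x_k\in\bk^\times z_k+\bk z_{k+1},\qquad\text{where }z_{n+1}=0 .
\end{equation}
So row 9 contributes nothing to the cokernel. A triple in row 7 is killed by a triple in row 3, 5 or 6 if, respectively, $e_k+e_{k+1}\in I$, $e_{a+1}+e_{k+1}\in M$ or $e_a-e_{k+1}\in I$. Otherwise it occurs in no relation. Thus it survives exactly when $2e_k$ is minimal in $I$ and $d_{a+1}=j=k+1$.

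In all three types, $\dim Q^2=\delta_2$.

\subsubsection*{The groups $Q^i$ for $i\leq0$}
In type $B_n$ with $n\geq3$, the standard representation $V$ does not occur in $S^2\fg=V_{2\theta}\oplus\Lambda^4V\oplus S^2V$. So Lemma~\ref{l.ext} gives the vanishing, unless the type is $C$ and $2e_2\in M$. In that case only rows 8 and 9 occur, with $a=1$. Row 9 spans a subcomplex, and \eqref{e.triangular} shows that it and the quotient are both acyclic.

\subsubsection*{The Euler characteristic}
It remains to show that $\chi(C^\bullet)=\delta_2-\delta_1$. Fix $a$, and put $c=d_{a+1}$ and $R_i=\{p\in\Pi:e_i+p\in I\}$, so that $|R_i|=d_i$. We write $\one(\cdot)$ for the indicator of a condition.

Rows 1--7 occur only if $j<n$. For fixed $\mu'$ and $\lambda$, row 1 occurs when $k>j$. If $p<e_{k+1}$, it cancels against row 2, which occurs when $k\geq j$. If $p=e_{k+1}$, it cancels against row 3, which occurs when $k\geq j-1$. The remaining terms, with $k=j$ and $k=j-1$, contribute
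\[
\chi'=\sum_{\substack{p\in R_j,\ p<e_j\\ p'\notin R_{a+1},\ p-p'\in\cE}}(-1)^{\ell(p-p')},
\qquad
\chi''=-\one(e_{j-1}+e_j\in I,\ e_{a+1}+e_{j+1}\in M).
\]

If $e_j+e_{j+1}\notin I$, then $\chi'=0$. Otherwise, the parts of $R_j$ and $R_{a+1}$ below $e_j$ are nonempty nested upper sets, and they are equal exactly when $d_j=c$. The poset $\Pi$ is a chain, except for the square $\{\pm e_{n-1},\pm e_n\}$ in type $D$. The sum counts the covering relations from $R_j$ to the complement of $R_{a+1}$ with sign $-1$, and the diagonal of the square with sign $+1$. So $\chi'=-1$ if $d_j=c$, $\chi'=1$ in type $D$ if $(d_j,c)=(n-2,n)$, and $\chi'=0$ in all other cases.

In row 8, the pairs $\{u,u'\}=\{e_k,-e_k\}$ and $\{e_{k-1},-e_k\}$ cancel. What remains is $\{e_n,0\}$ in type $B$, $\{e_{n-1},e_n\}$ in type $D$, and nothing in type $C$. Row 9 cancels in the same way.

\emph{Types $B$ and $D$.} There are no triples for $a$ unless $e_a\in I$ in type $B$, or $e_a+e_n\in I$ in type $D$. Assume this. Row 8 then contributes $-\one(e_{a+1}+e_{a+2}\in M)$. If $j<n$ and $e_j+e_{j+1}\in I$, only $\chi'$ can be nonzero.

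Otherwise $R_j=\{e_1,\dots,e_{d_j}\}$ with $a\leq d_j<j$. If $d_j>a$, then $e_{a+1}+e_j\in I$, so $c\geq j-1$. Hence $d_j=c$ happens in just two ways. The first is $d_j=c=a$, which is detected by row 8. The second is $d_j=c=j-1$, which forces $j<n$ by thickness and is detected by $\chi''$. So the total for $a$ is $-\one(d_j=c)$, plus $\one(d_j=n-2,\ c=n)$ in type $D$.

\emph{Type $C$.} Let $k>a$ with $2e_k\in I$, so that $c\geq k$. Rows 4, 5, 6, 7 have signs $+,-,-,+$. They occur under the respective conditions
\[
(k>j,\ c=k),\quad(k\geq j-1,\ c=k),\quad(k\geq j,\ c\leq k+1),\quad(k\geq j-1,\ c\leq k+1).
\]
Summed over $k$, they give $\one(c=j)\bigl(\one(2e_{j-1}\in I)-\one(2e_j\in I)\bigr)$. We also have $\chi'=-\one(d_j=c>j)$ and $\chi''=-\one(c=j,\ e_{j-1}+e_j\in I)$. So, for $j<n$, rows 1--7 contribute
\[
-\one(d_j=c\geq j)+\one(c=j,\ 2e_{j-1}\text{ is minimal in }I).
\]

Row 10 requires $2e_{a+2}\in M$. Number $\Pi$ from $1$ to $2n$ in decreasing order. Then $u+u'$ is zero when the numbers of $u$ and $u'$ add up to $2n+1$, and it is simple when they add up to $2n$. These numbers are bounded by $d_a$ and $d_{a+1}$, so the row contributes $-\one(d_a+d_{a+1}\geq2n)$.

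Summing over $a$ gives $\chi(C^\bullet)=\delta_2-\delta_1$ in each type.\qed

\section{Exceptional types}\label{s.exc}

\subsection{Types $G_2$ and $F_4$}
Let $(S,\lambda)$ be as in Proposition~\ref{p.three}. We show that $\eta=0$, $\lambda\in M$ and $|S|=1$. This proves both propositions.

In type $G_2$, we have $S=I=\{\theta\}$ and $\rho-\theta=\theta^+$. Now $|\theta^++\lambda|\leq|\rho|$, with equality only for the two long roots nearest to $\theta^+$. So $\eta=0$ and $\lambda$ is positive.

In type $F_4$, double the coordinates of \cite{Bou}, so that $\rho=(11,5,3,1)$. The roots of height at least $6$ are
\[
(2,2,0,0),\quad(2,0,\pm2,0),\quad(2,0,0,\pm2),\quad(2,0,0,0),\quad(1,1,1,\pm1).
\]
So $x=\rho-\sigma(S)$ satisfies
\[
-3\leq x_1\leq10,\qquad1\leq x_2\leq5,\qquad-1\leq x_3\leq5,\qquad-2\leq x_4\leq4 .
\]
Up to order and signs, $z=x+\lambda=w(\eta+\rho)$ is one of
\[
\begin{array}{llll}
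(11,5,3,1),&(10,6,4,2),&(9,7,5,1)&\text{if }\eta=0;\\
(13,5,3,1),&(11,7,5,3),&(10,8,6,2)&\text{if }\eta=\theta^+.
\end{array}
\]
We have $|z_i|\leq7$ for $i\geq2$, so $9\leq z_1\leq12$. Also $z_2+z_3\pm z_4\geq-8$. Hence $z$ pairs positively with every root in $I$, that is, $\Phi(w)\subset M$.

Suppose $\lambda_1=2$. If $|z_i|\geq6$ for some $i\geq2$, then $\lambda=(2,2,0,0)$, or $\lambda=(2,0,2,0)$ and $(2,0,-2,0)\in S$, or $\lambda=(2,0,0,2)$ and $(2,0,0,-2)\in S$. Each of these gives $\lambda\in I$, which is false. So $\eta=0$ and $z_1=11$. If $\lambda_1=1$, then $|z_i|\leq6$ for $i\geq2$, so $\eta=0$ and $z_1\geq10$. If $\lambda_1\leq0$, then $z_1\leq10$, so again $\eta=0$.

In all cases $x_1\geq9$, and $\lambda\in M$ by Lemma~\ref{l.pairs}(2). If $|S|\geq2$, it follows that $S=\{(1,1,1,\pm1)\}$ and $x=(9,3,1,1)$. Then $|z_i|\leq5$ for $i\geq2$, so $z_1=11$ and $\lambda_1=2$. But such a root changes at most one further coordinate, by $\pm2$. It cannot turn $(3,1,1)$ into a signed permutation of $(5,3,1)$.\qed

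\subsection{Proof of Proposition~\ref{p.three} in type $E$}
We normalize roots by $(\gamma,\gamma)=2$, and we write $\gamma=\sum c_i(\gamma)\alpha_i$ as the string $c_1c_2\cdots c_r$. The facts about particular roots used below can be read from the tables in \cite{Bou}.

By Lemma~\ref{l.pairs}, $\eta=0$ and $\lambda\in M$. Let $S=\{\mu_1,\dots,\mu_q\}$, with heights $m+2\leq h_1\leq\dots\leq h_q$, and put $\sigma=\sigma(S)$. Note that $\sigma\geq\lambda$, while $\mu_k\not\leq\lambda$ for all $k$. Set
\begin{equation}\label{e.energy}
e=\tfrac12\bigl(|\rho|^2-|\rho-\sigma|^2\bigr)=\sum_k(h_k-1)-\sum_{k<l}(\mu_k,\mu_l).
\end{equation}
Taking norms in $\rho-\sigma=w\rho-\lambda$ and in $\rho-\sigma+\lambda=w\rho$ gives
\begin{equation}\label{e.heights}
e=\hgt(w^{-1}\lambda)-1,\qquad\hgt\lambda=e-1+(\lambda,\sigma)\geq e-1-q .
\end{equation}
In particular, $e\leq10$, $16$, $28$ in types $E_6$, $E_7$, $E_8$.

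For a lower bound, we argue as in the count of cyclic triangles in a tournament. Let $f$ be the indicator function of $S$. Expanding the products shows that
\[
e=\sum\bigl(f(\gamma+\gamma')-f(\gamma)\bigr)\bigl(f(\gamma+\gamma')-f(\gamma')\bigr),
\]
where the sum is over unordered pairs of positive roots whose sum is a root. Each term is $0$ or $1$. At least $h_l-1-\#\{k:h_k<h_l\}$ decompositions of $\mu_l$ have neither summand in $S$. This number is $h_1-1$ for $l=1$, and it is at least $h_1-l+1$ for $l\geq2$. Hence
\begin{equation}\label{e.lower}
e\geq2h_1-2,\quad 3h_1-4,\quad 4h_1-7,\quad 5h_1-11\qquad\text{if } q\geq2,\ 3,\ 4,\ 5,
\end{equation}
respectively. Suppose now that $q\geq3$.

\emph{Type $E_6$.} We get $e\geq11$, a contradiction.

\emph{Type $E_7$.} We get $q=3$, $h_1=6$, $e\geq14$ and $\hgt\lambda\geq10$. Every root of height $6$ is $\leq1112111$. That root lies below every root of height at least $10$, except $1223210$ and $1123210$. So $\lambda$ is one of these two. Then $e\leq15$ by \eqref{e.heights}, and $h_3\leq9$ by \eqref{e.energy}. As $\mu_k\not\leq\lambda$, this gives $c_7(\mu_k)=1$ for all $k$.

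If $\lambda=1223210$, then $(\lambda,\cdot)=c_2-c_7$ and $(\lambda,\sigma)\leq-2$. So $c_2(\sigma)\leq1$, contrary to $\sigma\geq\lambda$. If $\lambda=1123210$, then $(\lambda,\cdot)=c_4-c_2-c_7$ and $(\lambda,\sigma)=-3$. So $c_2(\mu_k)=c_4(\mu_k)$ for all three $k$. But only the two roots $0111111$ and $1111111$ meet these conditions.

\emph{Type $E_8$.} We get $q\leq4$, $h_1\leq10$, $e\geq20$ and $\hgt\lambda\geq16$, and $\hgt\lambda\geq20$ if $q=4$. Every root of height at most $10$ is $\leq11232211$. That root lies below every root of height at least $16$, except $22343210$ and $12343210$. So $\lambda$ is one of these two, and $q=3$. As before, $e\leq21$, $h_3\leq11$ and $c_8(\mu_k)=1$ for all $k$.

If $\lambda=22343210$, then $(\lambda,\cdot)=c_1-c_8$ and $(\lambda,\sigma)\leq-2$. So $c_1(\sigma)\leq1$, contrary to $\sigma\geq\lambda$. If $\lambda=12343210$, then $(\lambda,\cdot)=c_3-c_1-c_8$, $(\lambda,\sigma)=-3$ and $e=20$. So $c_1(\mu_k)=c_3(\mu_k)$, and the $\mu_k$ are among
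\[
11111111,\quad11121111,\quad11122111,\quad11122211 .
\]
These have heights $8,9,10,11$. So \eqref{e.energy} gives $e\geq21$, a contradiction.\qed

\subsection{Proof of Proposition~\ref{p.Q} in type $E$}
By Lemma~\ref{l.ext}, $Q^i=0$ for $i\leq0$ and $Q^1=\Hom_B(S^2H,\fg/H)$. So the next two lemmas suffice: given them, \eqref{e.deltaE} is the formula for the Euler characteristic of $C^\bullet$.

\begin{lemma}
Every triple has length at most $5$, and $Q^3=0$.
\end{lemma}
\begin{proof}
Let $[\mu,\mu';\lambda]$ have length at least $5$, and put $v=\mu+\mu'-\lambda=\sigma(\Phi(w))$. Then
\[
\hgt v=\tfrac12|v|^2=3+(\mu,\mu')-(\lambda,\mu)-(\lambda,\mu')\leq6 .
\]
If $\Phi(w)$ consisted of simple roots, they would be pairwise orthogonal, so there would be at most four. Hence $\Phi(w)$ consists of four simple roots and one root of height $2$. It follows that $(\mu,\mu')=1$, $(\lambda,\mu)=(\lambda,\mu')=-1$ and $(\lambda,v)=-4$. So $\lambda+\alpha$ is a root for at least three simple roots $\alpha$. Also $\mu$ and $\mu'$ have distinct heights, so $\hgt\lambda=\hgt\mu+\hgt\mu'-6\geq2m-1$.

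There is no such $\lambda$ in type $E_6$. In types $E_7$ and $E_8$, the possibilities are
\[
1112110,\qquad11232110,\qquad11232211,\qquad11232210 .
\]
In the first three cases, one of $\mu,\mu'$ must have height $7$, height $9$, and height at most $9$, respectively. But every positive root of such a height is $\leq\lambda$ or orthogonal to $\lambda$. In the last case the heights are $8$ and $10$, and the conditions leave only
\[
[11111111,\,11122111;\,11232210].
\]
If this triple occurs, then so does $[11111111,\,11121111;\,11232210]$. The action of $\fg_{-\alpha_5}$ sends the latter to a nonzero multiple of the former. So $C^4\to C^5$ is onto.
\end{proof}

\begin{lemma}
We have $\dim\Hom_B(S^2H,\fg/H)=\delta_1$.
\end{lemma}
\begin{proof}
Choose root vectors $E_\gamma$, and let $\phi\in\Hom_B(S^2H,\fg/H)$. For weight reasons, $\phi$ is determined by the values
\[
\phi(E_\gamma,E_{\gamma'})=\kappa(\gamma,\gamma')\,[E_\gamma,E_{\gamma'}]\qquad(\gamma,\gamma'\in M,\ \gamma+\gamma'\in I).
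\]
The scalar function $\kappa$ is antisymmetric.

Let $\gamma,\gamma'\in M$ and $\beta\in\Phi^+$ satisfy $\gamma+\gamma'-\beta\in I$. Taking the norm shows that exactly two of $\gamma+\gamma'$, $\gamma-\beta$, $\gamma'-\beta$ are roots. Compare the equivariance of $\phi$ under $E_{-\beta}$ with the Jacobi identity. We find that the corresponding two of
\[
\kappa(\gamma,\gamma'),\qquad\kappa(\gamma-\beta,\gamma'),\qquad\kappa(\gamma,\gamma'-\beta)
\]
are equal. This has two consequences.

First, let $\nu=\gamma+\gamma'=\gamma_1+\gamma_1'$ be different decompositions of $\nu\in I$ into roots of $M$. The inner products of $\gamma$ with $\gamma_1$ and $\gamma_1'$ are $0$ and $1$, in some order. Then
\begin{equation}\label{e.sign}
\kappa(\gamma_1,\gamma_1')=\begin{cases}\kappa(\gamma,\gamma')&\text{if }(\gamma,\gamma_1)=1;\\-\kappa(\gamma,\gamma')&\text{if }(\gamma,\gamma_1)=0.\end{cases}
\end{equation}
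So each $\nu\in I\cap(M+M)$ has a value $\kappa_\nu$, defined up to sign. Second, descending by simple roots, we get $\kappa_{\nu'}=\pm\kappa_\nu$ for every $\nu'\in I$ with $\nu'\leq\nu$.

Let $\nu$ be minimal in $I$, and suppose $\kappa_\nu\neq0$. Order each of the $\hgt\nu-1$ decompositions of $\nu$ so that $\kappa$ takes the same value on all of them. By \eqref{e.sign}, their first members, together with $\nu$, have pairwise inner products $1$. So these $\hgt\nu$ roots are linearly independent. They lie in the span of the support of $\nu$, so $\nu$ is a sum of distinct simple roots.

If the support of $\nu$ had a branch node, its three arms would give three pairwise orthogonal summands of $\nu$. By \eqref{e.sign}, we would get three pairwise opposite nonzero values of $\kappa$, which is absurd. So the support is a chain with at least $m+2$ nodes. This forces $r\in\{6,7\}$ and $\nu=\nu_0$. Hence the space of maps $\phi$ has dimension at most $1$, and it is zero unless $\nu_0$ is minimal in $I$.

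Suppose that $\nu_0$ is minimal in $I$ and that $I$ has a further minimal element. That element has $c_1=0$ or $c_r=0$. So $I$ contains $011221$ or $112210$ in type $E_6$, and $0112221$ or $1223210$ in type $E_7$. Consider the following roots $\nu$, each written as a sum of two roots of $M$.
\[
\begin{array}{ll}
\toprule
\text{root in }I&\nu\\
\midrule
011221&111221=101110+010111\\
112210&112211=111100+001111\\
0112221&1112221=1011110+0101111\\
1122100&1122111=1111000+0011111\\
1223210,\text{ with }1122100\in M&1223211=1122100+0101111\\
\bottomrule
\end{array}
\]
One of the rows applies. Its root $\nu$ lies above $\nu_0$ and above another minimal element of $I$. So $\kappa_{\nu_0}=0$, and $\phi=0$.

Finally, suppose $\nu_0$ is the only minimal element of $I$. Then $H=\fp+\fp'$, where $\fp$ and $\fp'$ are the maximal parabolic subalgebras for $\alpha_1$ and $\alpha_r$. The rule $x+x'\mapsto[x,x']$, for $x\in\fp$ and $x'\in\fp'$, gives a $B$-equivariant quadratic map $H\to\fg/H$. It is well defined because $[\fp\cap\fp',H]\subset H$. It is nonzero because $\fp$ and $\fp'$ generate $\fg$.
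\end{proof}

\begin{remark}
Up to a scalar, the last map is the quadratic term of $\log(e^xe^{x'})$. This should be compared with the degeneration of Lusztig varieties to Hessenberg varieties constructed by Brosnan, Hong and Lee \cite{BHL}.
\end{remark}

\section{Hessenberg subsets defined by height}\label{s.height}

\begin{proof}[Proof of Corollary~\ref{c.main}]
Parts (1) and (2) are immediate from Theorem~\ref{t.main}. In (3), we have $V_M\neq0$ exactly in the three listed cases. So it suffices to show that there are no triples.

In type $E$, \eqref{e.heights} and \eqref{e.lower} give $\hgt\lambda\geq2k-3>k$. In the classical types, put $t=\hgt(\mu+\mu'-\lambda)$, so that $\hgt\lambda\geq2k+2-t$. This exceeds $k$ in type $A$, where $t\leq3$. In the other types, Lemma~\ref{l.table} gives $t\leq5$, which leaves only $k=3$ and $t=5$. The triple then lies in row 7 or 9, where one of $\mu,\mu'$ has height at least $5$. So again $\hgt\lambda>k$, contrary to $\lambda\in M$.
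\end{proof}

\begin{remark}\label{r.toric}
Take $M=\Delta$ in type $B_n$. Then $X$ is the toric variety of the fan of Weyl chambers \cite{DPS}, whose rays are generated by the nonzero vectors in $\{0,\pm1\}^n$. Let $Z$ be the divisor of the ray through $e_1$. By the Euler sequence, $\coh^i(X,\mathcal O(Z))$ is a summand of $\coh^i(X,TX)$ for $i>0$.

By \cite[Theorem~9.1.3]{CLS}, the part of $\coh^i(X,\mathcal O(Z))$ of weight $-e_1$ is $\widetilde{\coh}{}^{i-1}(K)$. Here $K$ is the subcomplex spanned by the generators, other than $e_1$, whose first coordinate is $1$. This is the boundary of an $(n-1)$-cube, so $\coh^{n-1}(X,TX)\neq0$. Thus the vanishing in Theorem~\ref{t.main} does not extend to all connected regular semisimple Hessenberg varieties.
\end{remark}

\end{document}
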